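\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\newcommand{\N}{\mathcal{N}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ps}{P_{\mathrm{succ}}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\Sb}{\mathsf{S}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On Strong Converses for Quantum Channels with Classical Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study classical communication over a quantum channel when the receiver can send unlimited classical feedback. Ding, Quek, Shor and Wilde showed that the maximum output entropy bounds all rates achievable with vanishing error, and left open whether it is a strong converse bound. We prove that it is, for every finite-dimensional channel. More strongly, the success probability decays exponentially at all rates above a sharper single-letter bound, built from the Holevo information and the entanglement of formation. The estimates are uniform in the sizes of the quantum memories and of the feedback. We also obtain the exact strong converse exponent for a class containing the erasure and entanglement-breaking channels, and a strong converse at capacity for the pure-loss bosonic channel with a photon budget.
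\end{abstract}

\maketitle

\section{Introduction}

A capacity bound says that above a certain rate the error probability cannot vanish. By itself, it does not prevent a sender from working at twice that rate and succeeding half of the time. A strong converse excludes such trades by showing that the success probability tends to zero.

Our aim is to prove strong converses for quantum channels assisted by classical feedback. Without feedback, the strong converse for the classical capacity was recently established by Cheng and Tomamichel \cite{CT}; see also \cite{BT}. Feedback changes the problem, since it can increase the capacity of a quantum channel \cite{BDSS,SS}. The parties may use early transmissions to share noisy entanglement, purify it with the help of the feedback, and spend it on later transmissions.

\subsection{Motivation and Existing Bounds}

No formula is known for the feedback capacity $C_{\mathrm{FB}}(\N)$ of a general channel $\N$. Ding, Quek, Shor and Wilde \cite{DQSW} proved that
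\begin{equation}\label{eq:DQSW}
C_{\mathrm{FB}}(\N)\le H_{\mathrm{out}}(\N):=\max_\rho H(\N(\rho)),
\end{equation}
where $H$ is the von Neumann entropy. From versions of this bound they deduced that feedback helps neither the erasure channel nor the pure-loss bosonic channel. Wilde \cite{W2} has recently sharpened \eqref{eq:DQSW} by tracking a potential based on the entanglement of formation. Both arguments control averages of entropies and yield only weak converses; see \cite[Remark 4.4]{W2}.

Strong converses with feedback are known in other forms. Ding and Wilde \cite{DW} treated entanglement-breaking channels, and Wilde \cite{W1} obtained a finite-blocklength converse for the erasure channel. For general channels, the entanglement-assisted capacity is a strong converse bound \cite{CMW}, and so are the bounds of \cite{DKQ}, which build on the $\Upsilon$-information of \cite{WFT}. These general bounds can be loose. For the depolarizing channel in Example \ref{ex:dep} they exceed $0.4$ bits, while our result places the strong converse threshold between $0.1887$ and $0.1892$ bits.

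\subsection{Proposed Approach Based on Analytic Factorization}

We compare the actual protocol with a reference experiment in which the receiver is handed a fixed state $\sigma$ in every round. In that experiment he guesses one of $M$ messages with probability $1/M$. The usual comparison allows the channel input to be entangled with the receiver's memory at no cost, and so it leads to the entanglement-assisted capacity. We need a comparison that charges for the creation of this entanglement.

To obtain one, we split the joint state into pure branches and write each branch as $a(\theta)\phi$. Here $\phi$ is a vector, and $a$ is an analytic matrix function on a strip which acts only on the receiver's side. On one edge of the strip $a$ is a contraction. On the other edge it is dominated by the reference experiment. Each round multiplies $a$ by an explicit factor, after which the Wiener--Masani theorem restores the normalization. The Kraus representation of the channel is chosen afresh on every branch, and this choice produces the entanglement of formation.

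Complex interpolation is a familiar tool for R\'enyi divergences \cite{Beigi}, and its combination with matrix factorization is classical in operator space theory \cite{Pisier}. Our contribution is an invariant of this kind that survives a round of feedback.

\subsection{The R\'enyi Bound and Its Consistency}

For every $\alpha>1$ the method gives
\[
\Ps\le\exp\Big\{-\frac{\alpha-1}{\alpha}\big(\log M-nU_\alpha(\N)\big)\Big\},
\]
where $n$ is the number of channel uses and $U_\alpha(\N)$ depends on a single use. We then show that $U_\alpha(\N)\le U(\N)+O(\alpha-1)$, for an entropic quantity $U(\N)\le H_{\mathrm{out}}(\N)$ defined in \eqref{eq:U}. Thus $U$, and with it $H_{\mathrm{out}}$, is an exponential strong converse bound.

The quantity $U$ appears in the work of Winter and Yang \cite{WY} as a bound on the potential Holevo capacity, and the use of the entanglement of formation in feedback converses is due to \cite{W2}. We claim novelty for the strong converse, and not for $U$ or the corresponding weak converse.

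\subsection{Channels with an Exact Answer}

Section \ref{sec:exact} treats two families for which our bounds meet the capacity. For channels with $C_{\mathrm{FB}}<U$, we do not decide whether the strong converse holds at $C_{\mathrm{FB}}$ itself.

The model is described in Section \ref{sec:model} and the factorization method in Section \ref{sec:frame}. The main theorems are stated in Section \ref{sec:main}, and the longer proofs are collected in Section \ref{sec:proofs}.

\section{Feedback protocols and entropy bounds}\label{sec:model}

Hilbert spaces are finite-dimensional, and logarithms are natural except in Example \ref{ex:dep}. All real and complex powers of a positive semidefinite matrix are taken on its support. Identity factors in tensor products are omitted. For a channel $\N$ from $A$ to $B$, we may and do assume that $B$ is spanned by the supports of the outputs.

\subsection{Protocols}

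Alice holds a message $m$, uniform on $\{1,\dots,M\}$. She and Bob have memories $\RR_0$ and $\Sb_0$, in a pure state $\psi_0$ that does not depend on $m$. Round $i\in\{1,\dots,n\}$ starts with a feedback transcript $t=(t_1,\dots,t_{i-1})$ and has three steps.
\begin{itemize}
\item[1)] Alice applies an isometry $V^{m,t}:\RR_{i-1}\to\RR_i\otimes A$.
\item[2)] A channel $\N_i$ carries $A$ to $B$.
\item[3)] Bob measures with operators $L^{t,u}:\Sb_{i-1}\otimes B\to\Sb_i$, where $\sum_u(L^{t,u})^*L^{t,u}=I$. He sends the outcome $t_i=u$ to Alice.
\end{itemize}
Bob's guess is a function $\hat m(t_1,\dots,t_n)$, and $\Ps$ is the probability that $\hat m=m$. The protocol is \emph{unassisted} if $\RR_0=\Sb_0=\mathbb C$; feedback is always allowed. Unless we say otherwise, $\N_i=\N$ for all $i$.

Memories and feedback alphabets are finite but otherwise arbitrary. General local channels and instruments take the above form when discarded systems are kept in memory. The decoding measurement is absorbed into the last round, and shared randomness can be fixed at its most favorable value.

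\subsection{A single-letter quantity}

Let $K=(K_z)$ range over the finite Kraus representations of $\N$. For an input state $\rho$, write $K_z\rho K_z^*=p_z\xi_z$ with states $\xi_z$, and put
\[
E(\rho)=\min_K\sum_zp_zH(\xi_z),\qquad J(\rho)=H(\N(\rho))-E(\rho).
\]
Measurements of the environment realize all pure-state decompositions \cite{HJW}. Hence $E(\rho)$ is the entanglement of formation of the state obtained by sending half of a purification of $\rho$ through $\N$. In particular, the minimum is attained and $E$ is continuous \cite{Nielsen}. The number $J(\rho)$ is the largest Holevo information of an ensemble $(p_z,\xi_z)$ obtained in this way. Define
\begin{equation}\label{eq:U}
U(\N)=\max_{(q_x,\rho_x)}\Big\{H\Big(\sum_xq_x\N(\rho_x)\Big)-\sum_xq_xH(\N(\rho_x))+\sum_xq_xE(\rho_x)\Big\}.
\end{equation}
The maximum is over finite ensembles of mixed states, and it is attained by Carath\'eodory's theorem. Since $E\ge0$ and $J\ge0$,
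\begin{equation}\label{eq:sandwich}
\chi(\N)\le U(\N)\le H_{\mathrm{out}}(\N),
\end{equation}
where $\chi$ is the Holevo information of the channel. The following is the analogue for $U$ of a standard optimality condition for $\chi$ \cite{SW}.

\begin{proposition}\label{prop:center}
There is a positive definite state $\sigma$ on $B$ such that
\begin{equation}\label{eq:center}
-\Tr[\N(\rho)\log\sigma]-J(\rho)\le U(\N)\quad\text{for every state }\rho.
\end{equation}
\end{proposition}

\begin{proof}
Let $\sigma$ be the average output of an optimal ensemble. Add $\rho$ to this ensemble with weight $\delta$, so that the average output becomes $\sigma_\delta=(1-\delta)\sigma+\delta\N(\rho)$. Since $-\Tr[\sigma\log\sigma_\delta]\ge H(\sigma)$, optimality gives
\[
U\ge(1-\delta)U+\delta\big(-\Tr[\N(\rho)\log\sigma_\delta]-J(\rho)\big).
\]
Thus \eqref{eq:center} holds with $\sigma_\delta$ in place of $\sigma$. Let $\delta\downarrow0$ and use the lower semicontinuity of relative entropy. The resulting bound is finite, so the support of $\sigma$ contains that of every output. Therefore $\sigma>0$.
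\end{proof}

\section{A factorization framework for handling feedback}\label{sec:frame}

For $\alpha>1$ we use throughout the notation
\[
\eps=\alpha-1,\qquad\theta=\frac{\alpha-1}{\alpha},\qquad\text{so that}\quad\alpha\theta=\eps,\quad\alpha(1-\theta)=1.
\]

\subsection{Two facts from complex analysis}

Let $H^\infty$ denote the bounded analytic vector- or matrix-valued functions on the strip $0<\operatorname{Re}w<1$. They have boundary values almost everywhere, and boundary statements are meant in that sense.

The harmonic measure at $\theta$ gives the left and right edges the masses $1-\theta$ and $\theta$. Let $\mu_0$ and $\mu_1$ be its normalized restrictions to these edges. For $f\in H^\infty$, subharmonicity of $\log\|f\|$ and Jensen's inequality give the averaged three lines inequality \cite{Hirschman},
\begin{equation}\label{eq:lines}
\|f(\theta)\|^2\le\Big(\int\|f(\mathrm iy)\|^2d\mu_0(y)\Big)^{1-\theta}\Big(\int\|f(1+\mathrm iy)\|^2d\mu_1(y)\Big)^{\theta}.
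\end{equation}
For matrices, $\|\cdot\|$ is the operator norm.

We also use the Wiener--Masani theorem \cite{WM}, transported conformally from the disc. \emph{If $G$ is a measurable Hermitian matrix function on the boundary, with $c_1I\le G\le c_2I$ for some $c_1,c_2>0$, then there is a square matrix function $g$ such that $g,g^{-1}\in H^\infty$ and $g^*g=G$ on the boundary.}

\subsection{Balancing a factorization}

\begin{lemma}\label{lem:balance}
Let $a\in H^\infty$ take values in the operators from $\mathsf X$ to $\Sb$. Let $\phi\in\RR\otimes\mathsf X$ and $\zeta>0$. Then there are $\hat a\in H^\infty$ and $\hat\phi\in\RR\otimes\mathsf X$ such that $\hat a(\theta)\hat\phi=a(\theta)\phi$ and
\begin{itemize}
\item[a)] $\|\hat a\|\le1$ on the left edge;
\item[b)] $\hat a\hat a^*=aa^*$ on the right edge;
\item[c)] $\|\hat\phi\|^{2\alpha}\le\|\phi\|^{2\eps}\int\|a(\mathrm iy)\phi\|^2d\mu_0(y)+\zeta$.
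\end{itemize}
\end{lemma}

\begin{proof}
For $\delta>0$, apply the Wiener--Masani theorem with $G=a^*a+\delta I$ on the left edge and $G=I$ on the right edge. Put $\hat a=ag^{-1}$ and $\hat\phi=g(\theta)\phi$. Part a) follows from $a^*a\le g^*g$. Part b) holds because $g$ is unitary on the right edge. Applying \eqref{eq:lines} to $g(w)\phi$, we get
\[
\|\hat\phi\|^2\le\Big(\int\|a(\mathrm iy)\phi\|^2d\mu_0(y)+\delta\|\phi\|^2\Big)^{1-\theta}\|\phi\|^{2\theta}.
\]
Raise this to the power $\alpha$ and take $\delta$ small.
\end{proof}

\subsection{A bound on the success probability}

Given a positive definite state $\sigma$ on $B$, an input state $\rho$ and a Kraus representation $K$, set
\begin{equation}\label{eq:omega}
\omega_z=\sigma^{-\theta/2}K_z\rho K_z^*\sigma^{-\theta/2},\qquad\tau=\sum_z\omega_z.
\end{equation}
Define
\begin{equation}\label{eq:Q}
Q_\alpha(\rho,K,\sigma)=\sum_z(\Tr\omega_z)^{\eps}\,\Tr\big[\omega_z^{1-\eps}\tau^{\eps}\big],\qquad
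U_\alpha(\N)=\frac1\eps\log\,\inf_{\sigma>0}\,\sup_\rho\,\inf_K\,Q_\alpha(\rho,K,\sigma).
\end{equation}
Note that $K$ may depend on $\rho$, while $\sigma$ may not. We write $H_\gamma(\xi)=(1-\gamma)^{-1}\log\Tr\xi^\gamma$ for the R\'enyi entropy.

\begin{proposition}\label{prop:oneshot}
Consider a feedback protocol over channels $\N_1,\dots,\N_n$, and let $\xi$ be Bob's marginal of $\psi_0$. For every $\alpha>1$, with $\gamma=\alpha/(2\alpha-1)$,
\[
\Ps\le\exp\Big\{-\frac{\alpha-1}{\alpha}\Big(\log M-H_\gamma(\xi)-\sum_{i=1}^nU_\alpha(\N_i)\Big)\Big\}.
\]
\end{proposition}

The proof is given in Section \ref{sec:proofs}. For unassisted protocols, $H_\gamma(\xi)=0$.

\section{Asymptotic analysis of success probabilities}\label{sec:main}

We first compare $U_\alpha$ with $U$. Fix $\sigma$ as in Proposition \ref{prop:center}. Let $d=\dim B$, $\ell=\log\|\sigma^{-1}\|$, and
\begin{equation}\label{eq:c}
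c=c(\N)=3d+\ell\log d+\ell^2/8.
\end{equation}

\begin{proposition}\label{prop:consistency}
For $1<\alpha\le3/2$, we have $U_\alpha(\N)\le U(\N)+c\,(\alpha-1)$.
\end{proposition}

We begin with the answer to the question left open in \cite{DQSW}.

\begin{theorem}\label{thm:entropy}
Let $\N$ be a finite-dimensional channel and let $R>H_{\mathrm{out}}(\N)$. There is $\kappa>0$ such that every unassisted $n$-round feedback protocol with $\log M\ge nR$ satisfies $\Ps\le e^{-\kappa n}$.
\end{theorem}

By \eqref{eq:sandwich}, this is contained in the following result.

\begin{theorem}\label{thm:main}
Let $\N$ be a finite-dimensional channel and let $0<\delta\le c$. Every unassisted $n$-round feedback protocol with $\log M\ge n(U(\N)+\delta)$ satisfies
\[
\Ps\le\exp\Big(-\frac{n\delta^2}{6c}\Big).
\]
\end{theorem}

\begin{remark}
We record two consequences of these estimates.
\begin{itemize}
\item[1)] If $\Ps>e^{-cn/6}$, Theorem \ref{thm:main} gives
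\[
\log M\le nU(\N)+\sqrt{6cn\log(1/\Ps)}.
\]
So at any fixed error probability below one, $\log M$ exceeds $nU(\N)$ by at most $O(\sqrt n)$.
\item[2)] Suppose the parties also start with a maximally entangled state of Schmidt rank at most $e^{nE_0}$. Then $H_\gamma(\xi)\le nE_0$, and Propositions \ref{prop:oneshot} and \ref{prop:consistency} give Theorem \ref{thm:main} with $U(\N)+E_0$ in place of $U(\N)$.
\end{itemize}
\end{remark}

Table \ref{tab} summarizes the conclusions of this section and the next.

\begin{table}[h]
\caption{Strong converse bounds with classical feedback.}\label{tab}
\begin{tabular}{l|c|l}
Channel & Bound & Sharpness\\\hline
Any finite-dimensional channel & $U(\N)$ & exact whenever $U=\chi$\\
Heralded channels \eqref{eq:herald} & $\chi(\N)$ & exact threshold and exponent\\
Pure loss, photon budget $nN$ & $g(\eta N)$ & exact threshold
\end{tabular}
\end{table}

\section{Exact thresholds and exponents}\label{sec:exact}

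\subsection{Heralded channels}

Call $\N$ \emph{heralded} if it has the block diagonal form
\begin{equation}\label{eq:herald}
\N(\rho)=\mathcal E(\rho)\oplus\bigoplus_{j=1}^kK_j\rho K_j^*,
\end{equation}
where $\mathcal E$ is a completely positive map with Kraus operators of rank one. Bob thus learns either which $K_j$ has acted or that an entanglement-breaking map has acted. The class includes all entanglement-breaking channels, erasure channels, erasure with input-dependent loss, and weak measurements whose outcome is revealed to Bob.

Let $\widetilde D_\alpha(\xi\|\sigma)=\eps^{-1}\log\Tr(\sigma^{-\theta/2}\xi\sigma^{-\theta/2})^\alpha$ be the sandwiched R\'enyi divergence, and let
\[
\widetilde\chi_\alpha(\N)=\inf_{\sigma>0}\sup_\rho\widetilde D_\alpha(\N(\rho)\|\sigma).
\]
It is known that $\widetilde\chi_\alpha(\N)\to\chi(\N)$ as $\alpha\downarrow1$ \cite{WWY}. The \emph{strong converse exponent} at rate $R$ is the infimum of $\liminf_n(-n^{-1}\log\Ps)$ over sequences of unassisted protocols with $\liminf_nn^{-1}\log M\ge R$.

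\begin{corollary}\label{cor:herald}
For a heralded channel, $C_{\mathrm{FB}}(\N)=\chi(\N)$. With or without classical feedback, the strong converse exponent at rate $R$ equals
\[
\sup_{\alpha>1}\frac{\alpha-1}{\alpha}\big(R-\widetilde\chi_\alpha(\N)\big).
\]
\end{corollary}

\begin{proof}
By data processing \cite{Beigi}, the infimum defining $\widetilde\chi_\alpha$ may be restricted to block diagonal $\sigma$. Fix such a $\sigma$, and let $K$ consist of the $K_j$ and the rank-one Kraus operators of $\mathcal E$.

On the $j$th block $\tau$ equals $\omega_j$, so this block contributes $(\Tr\omega_j)^\alpha$ to \eqref{eq:Q}. If $\omega_z$ has rank one, then $(\Tr\omega_z)^\eps\omega_z^{1-\eps}=\omega_z$. Writing $\tau_0$ for the block of $\tau$ that belongs to $\mathcal E$, we obtain
\[
Q_\alpha(\rho,K,\sigma)=\Tr\tau_0^\alpha+\sum_{j=1}^k(\Tr\omega_j)^\alpha.
\]
This is convex in $\rho$, so it is largest at a pure state. There each $\omega_j$ has rank at most one, and the expression equals $\Tr\tau^\alpha$. Hence $U_\alpha\le\widetilde\chi_\alpha$, and Proposition \ref{prop:oneshot} bounds the exponent from below as claimed.

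Mosonyi and Ogawa \cite{MO} proved that the stated supremum is the strong converse exponent of the classical-quantum channel $\rho\mapsto\N(\rho)$. It is therefore attained by product codewords without feedback. Finally, the exponent is positive for $R>\chi$, while rates below $\chi$ are achievable by the Holevo--Schumacher--Westmoreland theorem.
\end{proof}

For $k=0$, the converse part recovers the theorem of \cite{DW}.

\subsection{The pure-loss channel}

The pure-loss channel of transmissivity $\eta\in(0,1]$ is given by the isometry
\[
T_\eta|j\rangle=\sum_{l=0}^j\sqrt{\tbinom jl\eta^l(1-\eta)^{j-l}}\;|l\rangle_B\,|j-l\rangle_{\mathrm{env}}.
\]
With mean photon number $N>0$, its capacity is $g(\eta N)$, where $g(x)=(x+1)\log(x+1)-x\log x$ \cite{GGL}. Feedback does not increase it \cite{DQSW}. Under a constraint on the mean alone, the strong converse fails even without feedback, so a constraint on the total photon number is the natural setting \cite{WW}.

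For a message $m$ and any full feedback string $t$, composing Alice's $n$ isometries gives a unit vector $\Phi_{m,t}\in\RR_n\otimes A^{\otimes n}$. We say that an unassisted protocol has \emph{photon budget} $nN$ if every $\Phi_{m,t}$ has at most $nN$ photons in $A^{\otimes n}$. Alice may divide this budget among the rounds adaptively and in superposition. Each mode can then be truncated at $\lfloor nN\rfloor$ photons.

\begin{theorem}\label{thm:loss}
Let $v=\frac N8\log^2\big(1+\frac1{\eta N}\big)$. Every feedback protocol with photon budget $nN$ satisfies, for all $\alpha>1$,
\[
\Ps\le\exp\Big\{-\frac{\alpha-1}{\alpha}\big(\log M-ng(\eta N)-nv(\alpha-1)\big)\Big\}.
\]
In particular, $\Ps$ decays exponentially at every rate above $g(\eta N)$.
\end{theorem}

Rates below $g(\eta N)$ are achieved by the coherent-state codes of \cite{WW}, projected onto the subspace with at most $nN$ photons. The threshold is therefore exact.

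\subsection{A numerical example}

\begin{example}\label{ex:dep}
Consider the qubit depolarizing channel $\N(\rho)=\rho/2+I/4$, which is not entanglement-breaking. We work in bits and write $h$ for the binary entropy. The Holevo information is $\chi=1-h(1/4)=0.18872\ldots$.

Let $\rho$ have Bloch radius $r$. Then $1-H(\N(\rho))=1-h(\frac12-\frac r4)$. This is a convex function of $r^2$ that vanishes at zero, so it is at most $\chi r^2$. The Choi state has concurrence $1/4$. Wootters' formula \cite{Wootters} and the factorization law for concurrence \cite{Konrad} give
\[
E(\rho)=h(x),\qquad x=\tfrac12\Big(1-\sqrt{1-(1-r^2)/16}\Big)\le0.0159\,(1-r^2).
\]
Bound the first entropy in \eqref{eq:U} by one bit, and use $h(x)\le x\log_2(e/x)$. This yields
\[
U\le\chi+\max_{x>0}\Big\{x\log_2\frac ex-\frac{\chi x}{0.0159}\Big\}=\chi+2^{-\chi/0.0159}\log_2e<0.1892.
\]
Thus $0.1887$ bits per use can be sent reliably without feedback. At $0.1892$ bits per use, every feedback protocol has exponentially small success probability. For comparison, the entanglement-assisted capacity is about $0.45$ bits. The $\Upsilon$-information, which lies below the bounds of \cite{DKQ}, evaluates numerically to about $0.41$ bits.
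\end{example}

\section{Proofs of main results}\label{sec:proofs}

We prove Propositions \ref{prop:oneshot} and \ref{prop:consistency}, deduce Theorems \ref{thm:entropy} and \ref{thm:main}, and end with Theorem \ref{thm:loss}.

\subsection{Proof of Proposition \ref{prop:oneshot}}

We may assume that $U_\alpha(\N_i)<\infty$ for all $i$. Choose numbers $q_i>\exp(\eps U_\alpha(\N_i))$. By \eqref{eq:Q}, there are states $\sigma_i>0$ such that every input $\rho$ admits a Kraus representation $K$ of $\N_i$ with
\begin{equation}\label{eq:choice}
Q_\alpha(\rho,K,\sigma_i)<q_i.
\end{equation}

\subsubsection*{The reference experiment}
Let $\nu=\xi^\gamma/\Tr\xi^\gamma$. Define operators on Bob's memories by
\[
\beta_\emptyset=\nu,\qquad\beta_{(t,u)}=L^{t,u}(\beta_t\otimes\sigma_i)(L^{t,u})^*\quad\text{for $t$ of length }i-1.
\]
They do not depend on the message. Summing over the transcripts of any fixed length gives $\sum_t\Tr\beta_t=1$.

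\subsubsection*{The invariant}
Given the message $m$, let $\Omega_{m,t}$ be the unnormalized joint state of the memories after the transcript $t$. Its trace is the probability of $t$ given $m$.

We claim that for each $m$, each $i\in\{0,\dots,n\}$ and each $t$ of length $i$, there is a finite set $\mathcal H(m,t)$ of \emph{branches} with the following structure. Each branch $h$ has a space $\mathsf X_h$, a vector $\phi_h\in\RR_i\otimes\mathsf X_h$, and a function $a_h\in H^\infty$ with values in the operators from $\mathsf X_h$ to $\Sb_i$. These satisfy:
\begin{itemize}
\item[(I)] $\Omega_{m,t}=\sum_{h\in\mathcal H(m,t)}|\psi_h\rangle\langle\psi_h|$, where $\psi_h=a_h(\theta)\phi_h$;
\item[(II)] $\|a_h\|\le1$ on the left edge;
\item[(III)] $\sum_{h\in\mathcal H(m,t)}a_ha_h^*\le\beta_t$ on the right edge;
\item[(IV)] $\sum_t\sum_{h\in\mathcal H(m,t)}\|\phi_h\|^{2\alpha}\le C_i:=e^{\eps H_\gamma(\xi)}q_1\cdots q_i$.
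\end{itemize}

For $i=0$, take one branch, with $a(w)=\nu^{w/2}$ and $\phi=\nu^{-\theta/2}\psi_0$. Properties (I)--(III) are immediate. Since $\gamma=1/(1+\theta)$,
\[
\|\phi\|^2=\Tr[\nu^{-\theta}\xi]=(\Tr\xi^\gamma)^{1+\theta}=e^{\theta H_\gamma(\xi)},
\]
which gives (IV).

\subsubsection*{One use of the channel}
Suppose the claim holds after $i-1$ rounds. Branches with $\phi_h=0$ may be discarded. Fix $m$, $t$ and $h\in\mathcal H(m,t)$, and abbreviate
\[
a=a_h,\quad\phi=\phi_h,\quad V=V^{m,t},\quad L_u=L^{t,u},\quad\sigma=\sigma_i.
\]
Let $\rho$ be the marginal on $A$ of the unit vector $V\phi/\|\phi\|$. We stress that $\rho$ is computed from $\phi$, and not from the physical branch $\psi_h$. Choose $K$ as in \eqref{eq:choice}, and define $\omega_z$ and $\tau$ by \eqref{eq:omega}. Put
\[
\phi_z=\sigma^{-\theta/2}K_zV\phi,\qquad b_z(w)=\sigma^{w/2}\,\tau^{-s/2}\,\omega_z^{s/2},\qquad\text{where }s=\alpha w-\eps.
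\]
Then $b_z\in H^\infty$. The marginal of $\phi_z$ on $B$ is $\|\phi\|^2\omega_z$, so
\begin{equation}\label{eq:norm}
\|\phi_z\|^2=\|\phi\|^2\Tr\omega_z.
\end{equation}

We evaluate $b_z$ at $\theta$ and on the two edges. At $w=\theta$ we have $s=0$. The support projections of $\omega_z$ and $\tau$ fix $\phi_z$, and hence
\begin{equation}\label{eq:mid}
b_z(\theta)\phi_z=K_zV\phi.
\end{equation}
On the left edge, $\sigma^{w/2}$ is unitary and $\operatorname{Re}s=-\eps$. Therefore
\begin{equation}\label{eq:left}
\|b_z(\mathrm iy)\phi_z\|^2=\|\phi\|^2\Tr\big[\tau^\eps\,\omega_z^{s/2}\omega_z\,\omega_z^{\bar s/2}\big]=\|\phi\|^2\Tr\big[\omega_z^{1-\eps}\tau^\eps\big].
\end{equation}
On the right edge, $\operatorname{Re}s=1$. With $\Pi$ the support projection of $\tau$,
\begin{equation}\label{eq:right}
\sum_zb_z(w)b_z(w)^*=\sigma^{w/2}\tau^{-s/2}\Big(\sum_z\omega_z\Big)\tau^{-\bar s/2}\sigma^{\bar w/2}=\sigma^{w/2}\,\Pi\,\sigma^{\bar w/2}\le\sigma.
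\end{equation}

\subsubsection*{Bob's measurement}
For each pair $(z,u)$, apply Lemma \ref{lem:balance} to the function $L_u(a\otimes b_z)$ and the vector $\phi_z$, with a slack $\zeta_{z,u}>0$. The resulting pair $(\hat a_{z,u},\hat\phi_{z,u})$ defines a branch $(h,z,u)$ in $\mathcal H(m,(t,u))$. We check the four properties.

The operators $a(\theta)$ and $K_zV$ act on different tensor factors. By \eqref{eq:mid},
\[
\hat a_{z,u}(\theta)\hat\phi_{z,u}=L_uK_zV\psi_h.
\]
For each $h$, summing the corresponding rank-one operators over $z$ applies the channel $\N_i$, whichever Kraus representation was chosen for that branch. This proves (I). Property (II) is part a) of the lemma.

By part b) and \eqref{eq:right}, on the right edge,
\[
\sum_z\hat a_{z,u}\hat a_{z,u}^*\le L_u(a_ha_h^*\otimes\sigma)L_u^*.
\]
The operators $L_u$ and $\sigma$ do not depend on $h$. Summing over $h$ and using the induction hypothesis proves (III).

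Next, $\sum_uL_u^*L_u=I$ and $\|a(\mathrm iy)\|\le1$ imply
\[
\sum_u\big\|L_u\big(a(\mathrm iy)\otimes b_z(\mathrm iy)\big)\phi_z\big\|^2\le\|b_z(\mathrm iy)\phi_z\|^2.
\]
Combining this with part c), \eqref{eq:norm} and \eqref{eq:left}, we find
\begin{align*}
\sum_{z,u}\|\hat\phi_{z,u}\|^{2\alpha}
&\le\sum_z\big(\|\phi\|^2\Tr\omega_z\big)^\eps\,\|\phi\|^2\Tr\big[\omega_z^{1-\eps}\tau^\eps\big]+\sum_{z,u}\zeta_{z,u}\\
&=\|\phi\|^{2\alpha}Q_\alpha(\rho,K,\sigma)+\sum_{z,u}\zeta_{z,u}.
\end{align*}
Since \eqref{eq:choice} is strict, the slacks can be chosen to make this at most $q_i\|\phi\|^{2\alpha}$. Summing over $t$ and $h$ proves (IV) and completes the induction.

\subsubsection*{Decoding}
After round $n$, put
\[
r_h=\int\Tr\big[a_h(1+\mathrm iy)\,a_h(1+\mathrm iy)^*\big]\,d\mu_1(y).
\]
By (II) and \eqref{eq:lines}, $\|a_h(\theta)\|^2\le r_h^\theta$. Let $\sum'$ denote the sum over all triples $(m,t,h)$ with $m=\hat m(t)$ and $h\in\mathcal H(m,t)$. Each transcript occurs with exactly one message, so (III) gives $\sum'r_h\le\sum_t\Tr\beta_t=1$. From (I), H\"older's inequality and (IV),
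\[
M\Ps={\sum}'\|\psi_h\|^2\le{\sum}'\|\phi_h\|^2r_h^\theta\le\Big({\sum}'\|\phi_h\|^{2\alpha}\Big)^{1/\alpha}\Big({\sum}'r_h\Big)^\theta\le(MC_n)^{1/\alpha}.
\]
Thus $\Ps\le M^{-\theta}C_n^{1/\alpha}$. Letting each $q_i$ decrease to $\exp(\eps U_\alpha(\N_i))$ finishes the proof. \qed

\subsection{Proof of Proposition \ref{prop:consistency}}

Take $\sigma$ from Proposition \ref{prop:center}. Fix $\rho$, and choose $K$ attaining $E(\rho)$. We normalize the operators in \eqref{eq:omega}, omitting those that vanish:
\[
\Gamma=\Tr\tau,\qquad\pi_z=\frac{\Tr\omega_z}{\Gamma},\qquad W_z=\frac{\omega_z}{\Tr\omega_z},\qquad W=\sum_z\pi_zW_z.
\]
Then
\begin{equation}\label{eq:split}
Q_\alpha(\rho,K,\sigma)=\Gamma^\alpha\sum_z\pi_z\Tr\big[W_z^{1-\eps}W^\eps\big].
\end{equation}

We start with $\Gamma=\Tr[\sigma^{-\theta}\N(\rho)]$. The spectrum of $-\log\sigma$ lies in $[0,\ell]$, so $0\le\log\Gamma\le\eps\ell$. Hoeffding's lemma and $\alpha\theta^2\le\eps^2$ give
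\begin{equation}\label{eq:Gamma}
\alpha\log\Gamma\le-\eps\Tr[\N(\rho)\log\sigma]+\eps^2\ell^2/8.
\end{equation}

Next let $J'=H(W)-\sum_z\pi_zH(W_z)$. Apply to the ensemble $(\pi_z,W_z)$ the two-outcome instrument whose first Kraus operator is the contraction $\sigma^{\theta/2}$. The first outcome has probability $1/\Gamma$. Conditioned on it, the ensemble is the one defined by the operators $K_z\rho K_z^*$, whose Holevo information is $J(\rho)\le\log d$. Data processing and the chain rule give
\begin{equation}\label{eq:J}
J'\ge J(\rho)/\Gamma\ge J(\rho)-\eps\ell\log d.
\end{equation}

To bound the sum in \eqref{eq:split}, we use the distribution of Nussbaum and Szko{\l}a \cite{NS}. Write $W_z=\sum_j\lambda_{zj}|e_{zj}\rangle\langle e_{zj}|$ and $W=\sum_k\lambda_k|e_k\rangle\langle e_k|$. Give $(z,j,k)$ the probability $\pi_z\lambda_{zj}|\langle e_{zj},e_k\rangle|^2$, and set
\[
X_1=-\log\lambda_k,\qquad X_2=-\log\lambda_{zj},\qquad X=X_1-X_2,\qquad Y=\max(X_1,X_2).
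\]
The sum in \eqref{eq:split} equals $\mathbb Ee^{-\eps X}$, and $\mathbb EX=J'$. Both $X_1$ and $X_2$ are nonnegative, with $\mathbb Ee^{X_1}\le d$ and $\mathbb Ee^{X_2}\le d$. Hence $|X|\le Y$ and $\mathbb Ee^Y\le2d$. For $\eps\le1/2$, Taylor's formula and the bound $Y^2e^{-Y/2}\le3$ yield
\[
\mathbb Ee^{-\eps X}\le1-\eps J'+\frac{\eps^2}{2}\,\mathbb E\big[Y^2e^{Y/2}\big]\le1-\eps J'+3d\eps^2.
\]
Together with \eqref{eq:split}, \eqref{eq:Gamma}, \eqref{eq:J} and \eqref{eq:center}, this shows that
\[
\log Q_\alpha(\rho,K,\sigma)\le\eps\big(-\Tr[\N(\rho)\log\sigma]-J(\rho)\big)+c\eps^2\le\eps U(\N)+c\eps^2.
\]
Since $\rho$ was arbitrary, the proposition follows. \qed

\subsection{Proofs of Theorems \ref{thm:entropy} and \ref{thm:main}}

For Theorem \ref{thm:main}, take $\eps=\delta/(2c)\le1/2$. Proposition \ref{prop:consistency} gives $\log M-nU_\alpha(\N)\ge n\delta/2$. Also $\theta\ge2\eps/3=\delta/(3c)$. Proposition \ref{prop:oneshot} now gives $\Ps\le\exp(-n\delta^2/(6c))$.

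Theorem \ref{thm:entropy} follows from \eqref{eq:sandwich} on taking $\delta=\min\{c,R-H_{\mathrm{out}}(\N)\}$. \qed

\subsection{Proof of Theorem \ref{thm:loss}}

Here one interpolation over the whole protocol is enough. As in \cite{W1}, we fix the feedback string and separate Alice's operations from Bob's.

For a full transcript $t$, let $L_t:B^{\otimes n}\to\Sb_n$ be the composition of Bob's operators, so that $\sum_tL_t^*L_t=I$. Bob's earlier operators and Alice's later ones act on different systems. The final purified vector for $(m,t)$ is therefore $L_tT_\eta^{\otimes n}\Phi_{m,t}$. Let $\hat N_A$ and $\hat N_B$ be the total photon numbers at the input and the output. For complex $p$ and $q$, define
\[
\Psi_\eta(p,q)=M^{-1/2}\bigoplus_{m,t}L_t\,p^{\hat N_B}\,T_\eta^{\otimes n}\,q^{\hat N_A}\,\Phi_{m,t}.
\]
If $|p|=|q|=1$, this describes the same protocol with phase shifts before and after each channel use. It is then a unit vector. By the photon budget, $\Psi_\eta$ is a polynomial in $q$ of degree at most $nN$. The maximum principle, applied to $q^{\lfloor nN\rfloor}\Psi_\eta(p,1/q)$, gives
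\begin{equation}\label{eq:growth}
\|\Psi_\eta(p,q)\|\le|q|^{nN}\qquad\text{for }|p|=1,\ |q|\ge1.
\end{equation}
This holds for every transmissivity.

For $r\ge1$, put $k=(1-\eta+\eta r^2)^{1/2}$ and $\eta'=\eta r^2/k^2$. The formula for $T_\eta$ shows that $r^{\hat N_B}T_\eta^{\otimes n}=T_{\eta'}^{\otimes n}k^{\hat N_A}$. So for $|p|=r$, \eqref{eq:growth} yields
\begin{equation}\label{eq:tilt}
\|\Psi_\eta(p,1)\|^2=\|\Psi_{\eta'}(p/r,k)\|^2\le(1-\eta+\eta r^2)^{nN}.
\end{equation}

Let $x=\eta N/(1+\eta N)$, and let $\sigma=(1-x)\sum_{j\le nN}x^j|j\rangle\langle j|$, which has trace at most one. Let $\Pi$ project onto the summands with $m=\hat m(t)$. The function
\[
f(s)=(1-x)^{ns/2}\,\Pi\,\Psi_\eta(x^{s/2},1)
\]
is entire and bounded on vertical strips, and $\|f(0)\|^2=\Ps$.

On the line $\operatorname{Re}s=1$, the operator inserted at the output is $(\sigma^{s/2})^{\otimes n}$. The marginal of the unit vector $T_\eta^{\otimes n}\Phi_{m,t}$ on $B^{\otimes n}$ is at most $I$. Hence
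\[
\|f(s)\|^2\le\frac1M\sum_t\Tr\big[L_t\sigma^{\otimes n}L_t^*\big]\le\frac1M.
\]
On the line $\operatorname{Re}s=-\eps$, \eqref{eq:tilt} and Hoeffding's lemma give
\begin{align*}
\frac1n\log\|f(s)\|^2&\le-\eps\log(1-x)+N\log(1-\eta+\eta x^{-\eps})\\
&\le-\eps\log(1-x)-\eps\eta N\log x+\frac{N\eps^2}{8}\log^2x=\eps\,g(\eta N)+v\eps^2.
\end{align*}
By the three lines theorem,
\[
\Ps\le M^{-\theta}\exp\Big\{\frac n\alpha\big(\eps\,g(\eta N)+v\eps^2\big)\Big\},
\]
which is the stated bound. \qed

\begin{thebibliography}{99}

\bibitem{Beigi} S.~Beigi. Sandwiched R\'enyi divergence satisfies data processing inequality. \emph{J. Math. Phys.} 54, 2013.

\bibitem{BT} S.~Beigi and M.~Tomamichel. Strong converses for quantum channel capacities from blowing-up lemmata. arXiv:2609.11771, 2026.

\bibitem{BDSS} C.~H. Bennett, I.~Devetak, P.~W. Shor and J.~A. Smolin. Inequalities and separations among assisted capacities of quantum channels. \emph{Phys. Rev. Lett.} 96, 2006.

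\bibitem{CT} H.-C. Cheng and M.~Tomamichel. No information transmission through quantum channels above capacity. arXiv:2609.08998, 2026.

\bibitem{CMW} T.~Cooney, M.~Mosonyi and M.~M. Wilde. Strong converse exponents for a quantum channel discrimination problem and quantum-feedback-assisted communication. \emph{Comm. Math. Phys.} 344, 2016.

\bibitem{DKQ} D.~Ding, S.~Khatri, Y.~Quek, P.~W. Shor, X.~Wang and M.~M. Wilde. Bounding the forward classical capacity of bipartite quantum channels. \emph{IEEE Trans. Inform. Theory} 69, 2023.

\bibitem{DQSW} D.~Ding, Y.~Quek, P.~W. Shor and M.~M. Wilde. Entropy bound for the classical capacity of a quantum channel assisted by classical feedback. \emph{Proc. IEEE ISIT}, 2019.

\bibitem{DW} D.~Ding and M.~M. Wilde. Strong converse for the feedback-assisted classical capacity of entanglement-breaking channels. \emph{Probl. Inf. Transm.} 54, 2018.

\bibitem{GGL} V.~Giovannetti, S.~Guha, S.~Lloyd, L.~Maccone, J.~H. Shapiro and H.~P. Yuen. Classical capacity of the lossy bosonic channel: the exact solution. \emph{Phys. Rev. Lett.} 92, 2004.

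\bibitem{Hirschman} I.~I. Hirschman. A convexity theorem for certain groups of transformations. \emph{J. Analyse Math.} 2, 1952.

\bibitem{HJW} L.~P. Hughston, R.~Jozsa and W.~K. Wootters. A complete classification of quantum ensembles having a given density matrix. \emph{Phys. Lett. A} 183, 1993.

\bibitem{Konrad} T.~Konrad, F.~de Melo, M.~Tiersch, C.~Kasztelan, A.~Arag\~ao and A.~Buchleitner. Evolution equation for quantum entanglement. \emph{Nature Phys.} 4, 2008.

\bibitem{MO} M.~Mosonyi and T.~Ogawa. Strong converse exponent for classical-quantum channel coding. \emph{Comm. Math. Phys.} 355, 2017.

\bibitem{Nielsen} M.~A. Nielsen. Continuity bounds for entanglement. \emph{Phys. Rev. A} 61, 2000.

\bibitem{NS} M.~Nussbaum and A.~Szko{\l}a. The Chernoff lower bound for symmetric quantum hypothesis testing. \emph{Ann. Statist.} 37, 2009.

\bibitem{Pisier} G.~Pisier. Complex interpolation between Hilbert, Banach and operator spaces. \emph{Mem. Amer. Math. Soc.} 208, 2010.

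\bibitem{SW} B.~Schumacher and M.~D. Westmoreland. Optimal signal ensembles. \emph{Phys. Rev. A} 63, 2001.

\bibitem{SS} G.~Smith and J.~A. Smolin. Extensive nonadditivity of privacy. \emph{Phys. Rev. Lett.} 103, 2009.

\bibitem{WFT} X.~Wang, K.~Fang and M.~Tomamichel. On converse bounds for classical communication over quantum channels. \emph{IEEE Trans. Inform. Theory} 65, 2019.

\bibitem{WM} N.~Wiener and P.~Masani. The prediction theory of multivariate stochastic processes, I. \emph{Acta Math.} 98, 1957.

\bibitem{W2} M.~M. Wilde. Entanglement-of-formation potentials for feedback-assisted classical communication and randomness distillation. arXiv:2610.04831, 2026.

\bibitem{W1} M.~M. Wilde. Finite-blocklength classical communication over the quantum erasure channel with and without classical feedback. arXiv:2610.00440, 2026.

\bibitem{WW} M.~M. Wilde and A.~Winter. Strong converse for the classical capacity of the pure-loss bosonic channel. \emph{Probl. Inf. Transm.} 50, 2014.

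\bibitem{WWY} M.~M. Wilde, A.~Winter and D.~Yang. Strong converse for the classical capacity of entanglement-breaking and Hadamard channels via a sandwiched R\'enyi relative entropy. \emph{Comm. Math. Phys.} 331, 2014.

\bibitem{WY} A.~Winter and D.~Yang. Potential capacities of quantum channels. \emph{IEEE Trans. Inform. Theory} 62, 2016.

\bibitem{Wootters} W.~K. Wootters. Entanglement of formation of an arbitrary state of two qubits. \emph{Phys. Rev. Lett.} 80, 1998.

\end{thebibliography}

\end{document}
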